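\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[text={0.75\paperwidth,0.75\paperheight}]{geometry}
\usepackage{titlesec}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{mainthm}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[subsubsection]{Example}
\newtheorem{exs}[subsubsection]{Examples}

\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection}{0.4em}{}[.]

\newcommand{\mT}{\mathbb{T}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Mon}{\mathsf{Mon}(\Set_{\mT})}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ff}{\mathfrak{f}}
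\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}

\begin{document}

\title{Exponential Kleisli monoids via fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hofmann, Mynard and Seal proved that a Kleisli monoid is exponentiable precisely when its hom-sets into an initially dense family of Eilenberg--Moore algebras are algebras for their convergence maps. We give a short, self-contained proof, in which the two sides of the exponential law become the same fixed-point equation. The argument also yields a criterion for exponentiability that involves no test algebras.
\end{abstract}

\section{Introduction}

The theorem of Day and Kelly \cite{DK} on function spaces is usually stated in this form:
\begin{quote}
The exponentiable topological spaces are those with a continuous lattice of open sets.
\end{quote}
Both spaces and continuous lattices can be described by the filter monad: the former are the monoids in its Kleisli category \cite{Gae}, and the latter are its algebras \cite{Day}. Hofmann, Mynard and Seal showed that the theorem depends only on formal properties of that monad, by proving the following.

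\begin{mainthm}[{\cite[Theorem 1.1]{HMS}}]\label{thm:main}
Suppose that the monad $\mT$ is lax monoidal and powerset-enriched, and that the family $\sV$ of $\mT$-algebras is initially dense in $\Mon$. For a $\mT$-monoid $(X,\alpha)$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $(X,\alpha)$ is exponentiable;
\item $([X,V],\conv)$ is a $\mT$-algebra for every $V\in\sV$.
\end{enumerate}
\end{mainthm}

In this article, we give a simpler proof. Homomorphisms of $\mT$-monoids are defined by an inequality, but a homomorphism from $(Z,\gamma)$ into an \emph{algebra} $(V,q)$ is a solution of the equation
\[
q\cdot Tf\cdot\gamma=f\ .
\]
If one writes this equation for a map $Z\boxtimes X\to V$ and passes to the transpose $f$, one gets
\[
\conv\cdot Tf\cdot\gamma=f\ .
\]
When $\conv$ is an algebra structure, the second equation is an instance of the first, and this is the exponential law. To carry out the transposition, we define convergence by a formula on the set $V^X$ of \emph{all} maps, with no hypothesis on $X$. Its values lie in $[X,V]$, and hence so do the values of every solution $f$.

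The only earlier proof that we know of is that of \cite{HMS}, whose arXiv version we use for numbering. There, (ii)$\Rightarrow$(i) passes through an auxiliary notion of $\sV$-exponentiability and five intermediate results (3.3.1--3.3.3, 3.3.5 and 3.3.6), which deal separately with evaluation maps, partial maps, transposes, and infima of homomorphisms. Here, it is a chain of three equivalences. It needs no right adjoint of $\conv$, and no comparison of the pointwise order on $[X,V]$ with the order induced by $\conv$. The same Proposition~\ref{prop:conv} serves both implications, and leaves only one inequality to prove in (i)$\Rightarrow$(ii).

Several ingredients are borrowed. From \cite[3.2.1--3.2.3]{HMS} we take the identification of the underlying set of an exponential, the formula for $\conv$ (obtained there for exponentiable $X$), and the way in which the free algebra $T[X,V]$ gives the remaining inequality. As in \cite{HMS}, general exponentials carry an initial structure; testing exponentiability on an initially dense class is an older idea, see \cite{Sch}. Lemma~\ref{lem:fix} is an equational form of a special case of the initial structures of \cite{Sea}. Whatever we use from these sources is proved below.

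Section~\ref{sec:defs} recalls the definitions, except that of $\conv$, which is in \ref{ssec:conv}. The two implications are Theorems~\ref{thm:nec} and~\ref{thm:suf}. Section~\ref{sec:app} contains consequences and plays no part in the proof.

\section{Kleisli monoids and box products}\label{sec:defs}

We assume the elementary theory of monads, as in \cite[Chapter 4]{Bor}, and follow the terminology of \cite{HMS}. Composition of maps is denoted by a dot.

\subsection{Algebras and Kleisli morphisms}
Let $\mT=(T,\mu,\eta)$ be a monad on $\Set$, and $\tau:\mP\to\mT$ a monad morphism from the powerset monad. Every $\mT$-algebra $(V,q)$ is then a complete lattice with $\bigvee=q\cdot\tau_V$, and algebra homomorphisms preserve suprema. In particular, the maps $Tf$, $\mu_Y$ and $q$ preserve suprema; we write $q^\ast:V\to TV$ for the right adjoint of $q$. Maps into an ordered set are compared pointwise.

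For $f:Y\to V$ and a Kleisli morphism $r:Z\to TY$, put
\[
f\circ r:=q\cdot Tf\cdot r:Z\to V\ .
\]
When $V$ is free, this is Kleisli composition. The algebra laws and the monotonicity of $q\cdot Tf$ give
\begin{equation}\label{eq:action}
f\circ\eta_Y=f\ ,\qquad (f\circ r)\circ s=f\circ(r\circ s)\ ,\qquad r\le r'\implies f\circ r\le f\circ r'\ .
\end{equation}
We assume throughout that $\mT$ is \emph{powerset-enriched}, that is, for all $r,r':Z\to TY$,
\begin{equation}\label{eq:enr}
r\le r'\implies\mu_Y\cdot Tr\le\mu_Y\cdot Tr'\ .
\end{equation}

\subsection{Homomorphisms as fixed points}
A \emph{$\mT$-monoid} is a set $X$ with a map $\alpha:X\to TX$ such that $\eta_X\le\alpha$ and $\alpha\circ\alpha\le\alpha$; by \eqref{eq:action}, one then has $\alpha\circ\alpha=\alpha$. A \emph{homomorphism} $f:(X,\alpha)\to(Y,\beta)$ is a map with $Tf\cdot\alpha\le\beta\cdot f$. The resulting category is $\Mon$, and its hom-sets are written $[X,Y]$.

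\begin{lem}\label{lem:fix}
Let $(h_i:S\to V_i)_{i\in I}$ be a possibly large family of maps from a set to $\mT$-algebras $(V_i,q_i)$. There is a $\mT$-monoid structure $\omega$ on $S$ such that, for every $\mT$-monoid $(Z,\gamma)$, a map $f:Z\to S$ is a homomorphism if and only if
\[
(h_i\cdot f)\circ\gamma=h_i\cdot f\qquad\text{for all $i\in I$.}
\]
\end{lem}

\begin{proof}
Put $\omega(x):=\bigvee\{\fx\in TS\mid q_i\cdot Th_i(\fx)\le h_i(x)\text{ for all }i\}$. Each $q_i\cdot Th_i$ preserves suprema, so for $r:Z\to TS$ and $f:Z\to S$,
\[
r\le\omega\cdot f\iff h_i\circ r\le h_i\cdot f\quad\text{for all $i$.}
\]
Taking $f=1_S$ and using \eqref{eq:action}, we obtain in turn $\eta_S\le\omega$, $h_i\circ\omega=h_i$, and $\omega\circ\omega\le\omega$. Taking $r=Tf\cdot\gamma$, we see that $f$ is a homomorphism exactly when $(h_i\cdot f)\circ\gamma\le h_i\cdot f$ for all $i$. The reverse inequalities always hold, as $\eta_Z\le\gamma$.
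\end{proof}

For the single map $1_V$, the construction returns $\omega=q^\ast$. This is the structure with which an algebra $(V,q)$ is regarded as a $\mT$-monoid, so
\begin{equation}\label{eq:fix}
f\in[Z,V]\iff f\circ\gamma\le f\iff f\circ\gamma=f\ .
\end{equation}
A family $\sV$ of algebras is \emph{initially dense} if a map $g:Z\to Y$ between $\mT$-monoids is a homomorphism whenever $h\cdot g$ is one for all $V\in\sV$ and $h\in[Y,V]$.

\subsection{Box products}
From now on, $\mT$ is also \emph{lax monoidal}. This means that it comes with a natural transformation $\kappa:TY\times TX\to T(Y\times X)$ satisfying five axioms \cite[2.4, 2.5]{HMS}. We need only two of them, $(M_2)$ and $(M_4)$. The first, combined with naturality, says that
\begin{equation}\label{eq:unit}
\kappa(\eta_Y(y),\fx)=T(y,-)(\fx)\qquad\text{and}\qquad\kappa(\fy,\eta_X(x))=T(-,x)(\fy)\ ,
\end{equation}
where $(y,-):X\to Y\times X$ and $(-,x):Y\to Y\times X$ are the insertions. The second is the inequality $\mu\cdot T\kappa\cdot\kappa\le\kappa\cdot(\mu\times\mu)$. Writing $r\boxtimes s:=\kappa\cdot(r\times s)$ for Kleisli morphisms $r$ and $s$, we obtain from it, again by naturality,
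\begin{equation}\label{eq:lax}
(r\boxtimes s)\circ(r'\boxtimes s')\le(r\circ r')\boxtimes(s\circ s')\ .
\end{equation}
The two axioms make $\kappa$ monotone: for $A\subseteq TY$ and $\fx\in TX$,
\[
\textstyle\bigvee_{\fy\in A}\kappa(\fy,\fx)=\mu\cdot T\kappa\cdot\tau(A\times\{\fx\})=\mu\cdot T\kappa\cdot\kappa(\tau(A),\eta(\fx))\le\kappa(\bigvee A,\fx)\ ,
\]
and likewise in the other variable. Since $\eta_Z\boxtimes\eta_X=\eta_{Z\times X}$ by \eqref{eq:unit}, it follows from \eqref{eq:lax} that the \emph{box product} $Z\boxtimes X:=(Z\times X,\gamma\boxtimes\alpha)$ of two $\mT$-monoids is a $\mT$-monoid. It is functorial because $\kappa$ is natural and monotone.

\begin{exs}
For $\mP$ with the product of subsets, the monoids are the preordered sets. For the filter monad $\mF$ with the product of filters, they are the topological spaces, $\alpha(x)$ being the neighborhood filter of $x$. In both cases, $\boxtimes$ is the cartesian product.
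\end{exs}

\section{Exponentiability}\label{sec:exp}

\subsection{Exponential structures}\label{ssec:exp}
Fix a $\mT$-monoid $(X,\alpha)$. It is \emph{exponentiable} if the endofunctor $(-)\boxtimes X$ of $\Mon$ has a right adjoint. For a map $f:Z\to Y^X$, write
\[
f^\flat:=\ev\cdot(f\times1_X):Z\times X\to Y\ .
\]
Call a $\mT$-monoid structure $\nu$ on $[X,Y]$ \emph{exponential} if, for every $\mT$-monoid $Z$ and map $f:Z\to Y^X$,
\[
f^\flat\in[Z\boxtimes X,Y]\iff f\text{ has values in $[X,Y]$ and is a homomorphism into }([X,Y],\nu)\ .
\]
Then $X$ is exponentiable if and only if every $[X,Y]$ has an exponential structure. Indeed, $\nu$ is exponential exactly when $\ev:[X,Y]\boxtimes X\to Y$ is a couniversal arrow, and every couniversal arrow $e:G\boxtimes X\to Y$ has this form up to isomorphism. To see the latter, note that the points of $G$ are the homomorphisms $(1,\eta_1)\to G$, and that $(1,\eta_1)\boxtimes X\cong X$ by \eqref{eq:unit}. Hence $g\mapsto e(g,-)$ is a bijection $G\to[X,Y]$, and it turns $e$ into $\ev$.

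\subsection{The convergence map}\label{ssec:conv}
For a $\mT$-algebra $(V,q)$ and $\ff\in T[X,V]$, the definition in \cite[3.3.4]{HMS} is
\[
\conv(\ff):=\bigwedge\{g\in[X,V]\mid q\cdot T\ev\cdot\kappa(\ff,\alpha(x))\le g(x)\text{ for all }x\in X\}\ ,
\]
where the infimum is pointwise. We shall see that it is attained.

\begin{prop}\label{prop:conv}
Let $(X,\alpha)$ be any $\mT$-monoid, and $(V,q)$ a $\mT$-algebra.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For the pointwise order on $[X,V]$, the map $\conv:T[X,V]\to[X,V]$ is monotone and satisfies
\[
\conv\cdot\eta=1\qquad\text{and}\qquad\conv\cdot T\conv\le\conv\cdot\mu\ .
\]
\item For a $\mT$-monoid $(Z,\gamma)$ and a map $f:Z\to V^X$,
\[
f^\flat\in[Z\boxtimes X,V]\iff f\text{ has values in $[X,V]$ and }\ \conv\cdot Tf\cdot\gamma=f\ .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Define a monotone map $c:T(V^X)\to V^X$ by $c(\ff)(x):=q\cdot T\ev\cdot\kappa(\ff,\alpha(x))$, that is, by $c^\flat=\ev\circ(1_{T(V^X)}\boxtimes\alpha)$. For all $f:Y\to V^X$ and $r:Z\to TY$, one has
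\begin{equation}\label{eq:transpose}
(c\cdot Tf\cdot r)^\flat=f^\flat\circ(r\boxtimes\alpha)\ ,
\end{equation}
since, by naturality of $\kappa$, both sides equal $q\cdot T\ev\cdot T(f\times1_X)\cdot\kappa\cdot(r\times\alpha)$.

(a) By \eqref{eq:unit}, $c\cdot\eta(g)=g\circ\alpha$ for every $g\in V^X$. As $1_{T(V^X)}\circ1_{TT(V^X)}=\mu$, the rules \eqref{eq:transpose}, \eqref{eq:action} and \eqref{eq:lax} give
\begin{equation}\label{eq:laxalg}
(c\cdot Tc)^\flat=c^\flat\circ(1\boxtimes\alpha)=\ev\circ\big((1\boxtimes\alpha)\circ(1\boxtimes\alpha)\big)\le\ev\circ(\mu\boxtimes\alpha)=(c\cdot\mu)^\flat\ .
\end{equation}
Consequently, $c\cdot\eta\cdot c=c\cdot Tc\cdot\eta\le c\cdot\mu\cdot\eta=c$. This says that $c(\ff)\circ\alpha\le c(\ff)$ for all $\ff$, so $c$ has values in $[X,V]$ by \eqref{eq:fix}.

Let $j:[X,V]\to V^X$ be the inclusion. The condition on $g$ in the definition of $\conv(\ff)$ reads $c\cdot Tj(\ff)\le g$, and $c\cdot Tj(\ff)$ itself lies in $[X,V]$. Thus $\conv$ is the restriction of $c$, in the sense that $j\cdot\conv=c\cdot Tj$. It inherits monotonicity and the inequality \eqref{eq:laxalg}, and $\conv\cdot\eta(g)=g\circ\alpha=g$ for $g\in[X,V]$.

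(b) By \eqref{eq:fix} and \eqref{eq:transpose}, $f^\flat$ is a homomorphism if and only if $c\cdot Tf\cdot\gamma=f$. This equation forces $f$ to have values in $[X,V]$, because $c$ does.
\end{proof}

\begin{ex}
For $\mF$ and the Sierpi\'nski space $V$, identify $V^X$ with the powerset of $X$ in such a way that $[X,V]$ consists of the closed sets. Then $g\mapsto g\circ\alpha$ is the closure operator, and $c$ is the upper limit
\[
\textstyle c(\mathfrak{F})=\bigcap_{\mathcal{A}\in\mathfrak{F}}\overline{\bigcup\mathcal{A}}\ ,
\]
which is closed for a filter $\mathfrak{F}$ on the set of all subsets of $X$.
\end{ex}

\subsection{Exponentiability makes convergence associative}
By Proposition~\ref{prop:conv}(a), all that $([X,V],\conv)$ may lack to be an algebra is the inequality $\conv\cdot\mu\le\conv\cdot T\conv$.

\begin{thm}\label{thm:nec}
If $(X,\alpha)$ is exponentiable, then $\conv$ is a $\mT$-algebra structure on $[X,V]$ for every $\mT$-algebra $V$.
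\end{thm}

\begin{proof}
Let $\nu$ be an exponential structure on $E:=[X,V]$. By Proposition~\ref{prop:conv}(b),
\[
Tf\cdot\gamma\le\nu\cdot f\iff\conv\cdot Tf\cdot\gamma=f
\]
for every $\mT$-monoid $(Z,\gamma)$ and map $f:Z\to E$. The identity of $(E,\nu)$ satisfies the left-hand side, so $\conv\cdot\nu=1_E$. The map $\conv$, defined on $(TE,\mu_E^\ast)$, satisfies the right-hand side, because $T\eta_E\le\mu_E^\ast$ gives
\[
\conv=\conv\cdot T\conv\cdot T\eta_E\le\conv\cdot T\conv\cdot\mu_E^\ast\le\conv\cdot\mu_E\cdot\mu_E^\ast\le\conv\ .
\]
Hence $1_{TE}=T\conv\cdot T\eta_E\le T\conv\cdot\mu_E^\ast\le\nu\cdot\conv$. We use this twice, the first time through \eqref{eq:enr}:
\[
\mu_E\le\mu_E\cdot T\nu\cdot T\conv\le\mu_E\cdot T\nu\cdot\nu\cdot\conv\cdot T\conv=\nu\cdot\conv\cdot T\conv\ .
\]
Applying $\conv$ yields $\conv\cdot\mu_E\le\conv\cdot T\conv$.
\end{proof}

\subsection{Associative convergence yields exponentials}
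When $\conv$ is an algebra structure, the equation in Proposition~\ref{prop:conv}(b) is of the kind that appears in Lemma~\ref{lem:fix}.

\begin{thm}\label{thm:suf}
If $\conv$ is a $\mT$-algebra structure on $[X,V]$ for every $V$ in an initially dense family $\sV$ of $\mT$-algebras, then $(X,\alpha)$ is exponentiable.
\end{thm}

\begin{proof}
Let $Y$ be a $\mT$-monoid, and let $h$ range over all homomorphisms $Y\to V$ with $V\in\sV$. Composition with $h$ is a map $h^X:Y^X\to V^X$ that sends $[X,Y]$ into the algebra $([X,V],\conv)$. Let $\omega$ be the structure on $[X,Y]$ that Lemma~\ref{lem:fix} associates with these restrictions. For a $\mT$-monoid $(Z,\gamma)$ and a map $f:Z\to Y^X$,
\begin{align*}
&f^\flat\in[Z\boxtimes X,Y]\\
&\quad\iff\text{for all $h$, the map $h\cdot f^\flat=(h^X\cdot f)^\flat$ lies in $[Z\boxtimes X,V]$}\\
&\quad\iff\text{for all $h$, the map $h^X\cdot f$ has values in $[X,V]$ and $\conv\cdot T(h^X\cdot f)\cdot\gamma=h^X\cdot f$}\\
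&\quad\iff\text{$f$ has values in $[X,Y]$ and is a homomorphism into $([X,Y],\omega)$.}
\end{align*}
The first step is initial density, and the second is Proposition~\ref{prop:conv}(b). The third is initial density, applied to each $f(z):X\to Y$, together with Lemma~\ref{lem:fix}. So $\omega$ is exponential.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Applications}\label{sec:app}

\subsection{A criterion without test algebras}
The only inequality in \eqref{eq:laxalg} is an instance of \eqref{eq:lax}, and exponentiability turns out to mean that all such instances are equalities. Pisani's characterization of exponentiable spaces by ultrafilter convergence \cite{Pis} is an earlier result of the same type.

\begin{prop}\label{prop:strict}
A $\mT$-monoid $(X,\alpha)$ is exponentiable if and only if
\[
(r\circ s)\boxtimes\alpha=(r\boxtimes\alpha)\circ(s\boxtimes\alpha)
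\]
for all maps $s:W\to TZ$ and $r:Z\to TY$.
\end{prop}

\begin{proof}
By \eqref{eq:fix}, the structure of a $\mT$-monoid $(Y,\beta)$ is a homomorphism into the free algebra $TY$. If $(Z,\gamma)$ is a $\mT$-monoid and $g:Z\to Y$ a map with $\beta\cdot g\in[Z,TY]$, then $Tg\cdot\gamma=(\eta_Y\cdot g)\circ\gamma\le(\beta\cdot g)\circ\gamma=\beta\cdot g$. So the free algebras are initially dense, as is known from \cite{Sea}. The stated condition makes \eqref{eq:laxalg} an equality for every $V$, and is therefore sufficient by Theorem~\ref{thm:suf}.

Conversely, let $X$ be exponentiable. Take $V=T(Y\times X)$, and define $f:Y\to V^X$ by $f^\flat=\eta_Y\boxtimes\alpha$. As $f^\flat$ is the structure of $(Y,\eta_Y)\boxtimes X$, it is a homomorphism, so $f$ has values in $[X,V]$. For every map $t$ with codomain $TY$, \eqref{eq:enr} and \eqref{eq:lax} give $t\boxtimes\alpha\le f^\flat\circ(t\boxtimes\alpha)\le t\boxtimes\alpha$. By \eqref{eq:transpose}, this means that $(f\circ t)^\flat=t\boxtimes\alpha$, where $f\circ t$ is computed in the algebra $([X,V],\conv)$ of Theorem~\ref{thm:nec}. Hence
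\[
(r\circ s)\boxtimes\alpha=(f\circ(r\circ s))^\flat=((f\circ r)\circ s)^\flat=(f\circ r)^\flat\circ(s\boxtimes\alpha)=(r\boxtimes\alpha)\circ(s\boxtimes\alpha)\ .\qedhere
\]
\end{proof}

\subsection{Categories enriched in a quantale}
Let $(Q,\otimes,k)$ be a quantale, and $\mT$ the $Q$-powerset monad, with $TY=Q^Y$ (see \cite[4.2]{HMS}). Its monoids are the $Q$-categories, and its Kleisli morphisms are $Q$-valued matrices, composed by
\[
\textstyle(r\circ s)(w,y)=\bigvee_{z}s(w,z)\otimes r(z,y)\ .
\]
Let $\odot$ be a second quantale multiplication on $Q$, with the same unit, such that
\[
(u\odot a)\otimes(v\odot b)\le(u\otimes v)\odot(a\otimes b)
\]
for all $u,v,a,b\in Q$. Then $\kappa(\phi,\psi)(y,x):=\phi(y)\odot\psi(x)$ makes $\mT$ lax monoidal. Entry by entry, both sides of the equation in Proposition~\ref{prop:strict} are suprema over $z\in Z$, so it is enough to test it when $W$, $Z$ and $Y$ are singletons. A $Q$-category $(X,\alpha)$ is thus exponentiable if and only if
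\[
\textstyle(u\otimes v)\odot\alpha(x,x'')=\bigvee_{x'\in X}(u\odot\alpha(x,x'))\otimes(v\odot\alpha(x',x''))
\]
for all $u,v\in Q$ and $x,x''\in X$. When $Q$ is a frame, $k=\top$ and $\odot=\wedge$, this is the criterion of Clementino and Hofmann \cite[Corollary 3.5]{CH}, also derived in \cite[4.2.2]{HMS}. For $Q=([0,\infty],\ge,+,0)$, it is the criterion for metric spaces of Hofmann and Prezado \cite[Section 2]{HP}.

\end{document}
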